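\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\x{\times}
\def\ox{\otimes}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\del{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:vamos}}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Natural Bundles]{Hunting Natural Bundles on Products of Projective Spaces}
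\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector bundle on a product of projective spaces has natural cohomology if each of its twists has at most one nonzero cohomology group. Motivated by Boij-S\"oderberg theory, Eisenbud and Schreyer conjectured that on $\P^1\x\P^1$ every rational polynomial $(x+\alpha)(y+\beta)-\gamma$ with $\gamma>0$ is, up to a multiple, the Hilbert polynomial of such a bundle. This is now known. We extend it to more factors, where the sign condition on $\gamma$ becomes real stability. Every stable rational polynomial occurs on $(\P^1)^3$. Under a nonintegrality condition, so does every strictly stable one on $(\P^1)^4$ and on $\P^a\x\P^b\x\P^1$, and every one of large discriminant on an arbitrary product. We also show that some stable polynomials do not occur on $(\P^1)^n$ for $n\geq 12$.
\end{abstract}

\maketitle
\tableofcontents

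\section{Introduction}
This paper constructs vector bundles on a product $X=\P^{d_1}\x\dotsb\x\P^{d_k}$ of dimension $n=d_1+\dotsb+d_k$. The bundles $E$ we want have \emph{natural cohomology}: for each $a\in\Z^k$ at most one of the groups $H^i(E(a))$ is nonzero. A real polynomial has \emph{type $d$} if its degree in $x_i$ is at most $d_i$ and the coefficient of $x^d=\prod x_i^{d_i}$ is $1$. We say it \emph{occurs} if a positive multiple of it is the Hilbert polynomial $\chi(E(a))$ of a vector bundle with natural cohomology.

Our starting point is the following statement from \cite{ES11}.

\begin{conj}[Eisenbud and Schreyer]\label{conj}
If $\alpha,\beta,\gamma\in\Q$ and $\gamma>0$, then $(x+\alpha)(y+\beta)-\gamma$ occurs on $\P^1\x\P^1$.
\end{conj}

Solis proved this in \cite{So17} when $\alpha,\beta$ are not both integers, and treated the remaining case in \cite{So18}. It also follows from Coskun and Huizenga's computation of the cohomology of a general prioritary sheaf on a Hirzebruch surface \cite{CH}.

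On other products we need a substitute for the condition on $\gamma$. A real polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half plane. A polynomial of type $d$ is \emph{strictly stable} if all nearby polynomials of type $d$ are stable. In conjecture \ref{conj} these conditions read $\gamma\geq0$ and $\gamma>0$. On $(\P^1)^n$ stability is necessary if all dilates of a polynomial are to occur (proposition \ref{p:necessary}).

We also need substitutes for the numbers $\alpha,\beta,\gamma$. Each polynomial of type $d$ can be written uniquely as
\begin{equation}\label{eq:cumulants}
p=\exp\Big(\sum_{0\neq e\leq d}c_e\frac{\del^e}{e!}\Big)x^d,\qquad c_e\in\R .
\end{equation}
In conjecture \ref{conj} the $c_e$ are $\alpha,\beta,-\gamma$. We say $p$, or the operator in \eqref{eq:cumulants}, has \emph{large discriminant} if for some rational $\lambda\geq0$
\begin{equation}\label{eq:large}
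c_e\leq-2^n\lambda^2\ \text{ for }|e|=2,\qquad |c_e|\leq\lambda^{|e|}\ \text{ for }|e|\geq3 .
\end{equation}
Thus the $c_e$ with $|e|\neq2$ are arbitrary, provided those with $|e|=2$ are negative enough.

Finally, $p$ is \emph{nonresonant} if for every $S\subset\{1,\dotsc,k\}$ with $|S|\geq2$ the coefficient of $\prod_{i\in S}x_i^{d_i}$, which is a polynomial in the other variables, has no integral zero. This is automatic for $k\leq2$. It always holds after the small translation $x_i\mapsto x_i+1/\ell$, where $\ell$ is a prime dividing no denominator of $p\in\Q[x]$: the top monomial of each coefficient then has strictly smaller $\ell$-adic valuation than the other terms.

\begin{thmA}
Let $p\in\Q[x_1,\dotsc,x_k]$ have type $d$.
\begin{itemize}
\item[(a)] If $n\leq3$ and $p$ is stable, then $p$ occurs.
\item[(b)] Let $p$ be strictly stable and nonresonant. Then $p$ occurs if $X=(\P^1)^4$, if $X=\P^{d_1}\x\P^{d_2}\x\P^1$, if $k\leq2$, or if $X=(\P^1)^n$ and $p$ is symmetric.
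\item[(c)] For arbitrary $X$, if $p$ is nonresonant and has large discriminant, then $p$ occurs.
\item[(d)] On $(\P^1)^n$, given any rational $\alpha_i$ and rational $\gamma_{ij}\geq0$, there is a polynomial that occurs and whose coefficients of $\del_i$ and $\del_i\del_j$ in the exponent of \eqref{eq:cumulants} are $\alpha_i$ and $-\gamma_{ij}$.
\end{itemize}
\end{thmA}

Each part contains conjecture \ref{conj}. For example (c) with $\lambda=0$ applies on $(\P^1)^n$ to all nonresonant polynomials $\prod_{i<j}(1-\gamma_{ij}\del_i\del_j)\prod_i(x_i+\alpha_i)$ with $\gamma_{ij}\geq0$. We work up to multiples throughout and, unlike \cite{So17}, do not determine the possible ranks.

One would like (a) to hold in every dimension. It does not.

\begin{thmB}
For each $n\geq12$ there is a stable rational polynomial of type $(1,\dotsc,1)$ that does not occur on $(\P^1)^n$.
\end{thmB}

Whether every \emph{strictly} stable rational polynomial occurs on every product is not settled here.

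\subsection{Boij-S\"oderberg theory}
In their proof of the conjectures of Boij and S\"oderberg \cite{BS}, Eisenbud and Schreyer \cite{ES09} showed that the cone of cohomology tables of vector bundles on $\P^n$ is spanned by the tables of supernatural bundles. These are the bundles with natural cohomology whose Hilbert polynomial has $n$ distinct integer roots. They can be obtained by pushing line bundles forward along a finite map $(\P^1)^n\to\P^n$, a device we also use. Conjecture \ref{conj} came from the search for a bigraded version of this theory.

The proofs on $\P^1\x\P^1$ use families of bundles on $\P^1$ \cite{So17}, monads \cite{So18}, or the irreducibility of the stack of prioritary sheaves on a surface \cite{CH}. We use instead Mumford's index theorem on abelian varieties and the theory of stable polynomials. Descent from products of elliptic curves to $(\P^1)^n$ and $\P^n$ also appears in Li's construction of stability conditions \cite{Li}. The symbols in section \ref{ss:contractions} are those of Borcea and Br\"and\'en \cite{BB}, and partial symmetrization is taken from \cite{BBL}.

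Theorem \ref{thm:vamos} uses the V\'amos matroid, following Br\"and\'en's obstruction to determinantal representations \cite{Br11}. Its proof looks at asymptotic cohomology in the sense of K\"uronya \cite{Ku}. The asymptotic form of natural cohomology is studied in \cite{Bu}.

\subsection{Strategy}
The construction has three steps.
\begin{itemize}
\item[(1)] Let $C$ be an elliptic curve with complex multiplication. A very general line bundle in a given class on $C^n$ pushes forward to a natural bundle on $(\P^1)^n$. Its Hilbert polynomial is a Hermitian determinant.
\item[(2)] Determinants depend on at most $n^2$ parameters, while Hilbert polynomials depend on $2^n-1$. To get more polynomials we add factors of $\P^1$ and then remove them in pairs, using the cone of a general matrix of forms. This preserves naturality at any given finite set of twists.
\item[(3)] For a nonresonant polynomial, finitely many twists and restrictions to fibers control all twists.
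\end{itemize}
Section \ref{s:stable} contains the statements about polynomials. Section \ref{s:push} derives constraints from pushforwards and proves theorem \ref{thm:vamos}. Section \ref{s:good} carries out the three steps and ends with the proof of theorem \ref{thm:main}.

\subsection{Notation}
The ground field is $\C$. A \emph{complex} is an object of the bounded derived category of coherent sheaves. Tensor products and pushforwards are derived.

Fix a point $o\in\P^1$ and write $\cO(\infty)$ for the skyscraper sheaf $\cO_o$. For a complex $F$ on $(\P^1)^n$ and $t\in(\Z\cup\infty)^n$ put $F(t)=F\ox(\cO(t_1)\boxtimes\dotsb\boxtimes\cO(t_n))$. We say $F$ is \emph{natural at $t$} if $H^i(F(t))\neq0$ for at most one $i$. That $i$, if it exists, is the \emph{index} at $t$.

A polynomial is \emph{multiaffine} if it has degree at most one in each variable. Substituting $\infty$ for a variable means taking the coefficient of that variable. With this rule $\chi(F(t))$ is the value at $t$ of the Hilbert polynomial of $F$.

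Given $d$, divide $n$ variables into blocks $I_1,\dotsc,I_k$ of sizes $d_1,\dotsc,d_k$. Let $\delta(x)$ be the point whose coordinates in $I_i$ all equal $x_i$. The \emph{diagonal} of a multiaffine polynomial $P$ is $P\circ\delta$. The quotient by permutations within blocks is a finite flat map $\rho\colon(\P^1)^n\to X$ with $\rho^*\cO(a)=\cO(\delta(a))$. For a set $U$ of indices we write $x^U=\prod_{j\in U}x_j$, and similarly $\del^U$.

\section{Stable Polynomials and Determinants}\label{s:stable}
For $g=a+bx+cy+exy$ put $\Delta(g)=bc-ae$. We use the following standard facts. Parts (a)--(c) are in the survey \cite{Wa}, and (d) is \cite[Theorem 5.6]{Br07}.

\begin{prop}\label{p:basics}\
\begin{itemize}
\item[(a)] The property of being stable or zero is preserved by products, partial derivatives, setting a variable equal to a real number or to a sum of variables, and limits of bounded degree.
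\item[(b)] If $M$ is Hermitian, then the \emph{Hermitian determinant} $\det(\diag(x)+M)$ is stable.
\item[(c)] A stable polynomial of type $d$ is the diagonal of a unique multiaffine polynomial that is symmetric in each block. This \emph{polarization} is stable.
\item[(d)] A real multiaffine polynomial is stable or zero if and only if $\Delta(g)\geq0$ for every $g$ obtained by giving real values to all but two variables.
\end{itemize}
\end{prop}

\begin{lemma}\label{l:signs}
If $h$ is multiaffine and stable, then for $N\gg0$ the nonzero coefficients of $h(N+y_1,\dotsc,N+y_r)$ all have the same sign.
\end{lemma}
\begin{proof}
The coefficients are the values $(\del^Uh)(N,\dotsc,N)$. So it is enough to compare the signs of $g$ and $\del_jg$ at $(N,\dotsc,N)$ when both are stable. Write $g=(y_j+\varphi)\,\del_jg$, where $\varphi$ is a rational function of the other variables. Stability gives $\Imag\varphi\geq0$ when those variables lie in the upper half plane. Hence the real rational function $\varphi(z,\dotsc,z)$ is nondecreasing between its real poles, and $N+\varphi(N,\dotsc,N)>0$ for $N\gg0$.
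\end{proof}

An \emph{arithmetic determinant} is a polynomial $\det(\diag(x)+D^{-1}M)$, where $D$ is diagonal with positive rational entries and $M$ is Hermitian with entries in an imaginary quadratic field. It has rational coefficients, and it is the Hermitian determinant of $D^{-1/2}MD^{-1/2}$. Call an operator $\kappa\in\Q[\del_1,\dotsc,\del_n]/(\del_1^2,\dotsc,\del_n^2)$ \emph{elementary} if $\kappa(x_1\dotsm x_n)$ is an arithmetic determinant. For any matrix $M$, expansion in principal minors and the identity $\log\det=\tr\log$ give
\begin{equation}\label{eq:logdet}
\det(\diag(x)+M)=\exp\Big(\sum_{l\geq1}\frac{(-1)^{l-1}}{l}\tr\big((\diag(\del)M)^l\big)\Big)x_1\dotsm x_n .
\end{equation}

\begin{lemma}\label{l:arith}\
\begin{itemize}
\item[(a)] A stable rational polynomial of type $(1,\dotsc,1)$ in at most three variables is an arithmetic determinant.
\item[(b)] Given rational $\alpha_i$ and rational $\gamma_{ij}\geq0$, there is a Hermitian matrix $M$ over an imaginary quadratic field with $M_{ii}=\alpha_i$ and $|M_{ij}|^2=\gamma_{ij}$ for $i<j$.
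\item[(c)] A rational operator $\exp(\sum_{U\neq\emptyset}c_U\del^U)$ of large discriminant is a product of elementary operators.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) it is enough to treat three variables, since we can multiply by extra variables and afterwards pass to a principal submatrix. After a rational translation
\[
P=x_1x_2x_3-\gamma_{23}x_1-\gamma_{13}x_2-\gamma_{12}x_3+\mu .
\]
As a polynomial in $x_1,x_2$ it has $\Delta=\gamma_{12}x_3^2-\mu x_3+\gamma_{13}\gamma_{23}$. So proposition \ref{p:basics}(d) gives $\gamma_{ij}\geq0$ and $\mu^2\leq4\gamma_{12}\gamma_{13}\gamma_{23}$.

Suppose all $\gamma_{ij}>0$. A root $\omega$ of $z^2-\mu z+\gamma_{12}\gamma_{13}\gamma_{23}$ lies in an imaginary quadratic field, and the other root is $\bar\omega$. We obtain $P$ from
\[
D=\diag(1,\gamma_{12}^{-1},\gamma_{13}^{-1}),\quad M_{jj}=0,\quad M_{12}=M_{13}=1,\quad M_{23}=\frac{\omega}{\gamma_{12}\gamma_{13}} .
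\]
Otherwise we may assume $\gamma_{23}=0$, and then $\mu=0$. Use the same matrices with $M_{23}=0$, and with $D_{jj}=1$, $M_{1j}=0$ whenever $\gamma_{1j}=0$.

For (b) choose a prime $q$ that is congruent to $-1$ modulo $8$ and modulo every odd prime $\ell$ appearing in the factorization of a nonzero $\gamma_{ij}$. Then $-q$ is a square in $\Q_2$ and in these $\Q_\ell$. For $\gamma_{ij}>0$ the Hilbert symbol $(\gamma_{ij},-q)$ is therefore trivial at every place other than $q$, and hence at $q$ by reciprocity. By the Hasse principle each $\gamma_{ij}$ is a norm from $\Q(\sqrt{-q})$.

For (c) consider a set $U$ with $l=|U|\geq3$ and $c_U\neq0$, so that $\lambda>0$. Choose a cycle with vertex set $U$. Give one edge the weight $(-1)^{l-1}c_U/(2\lambda^{l-1})$ and the others the weight $\lambda$. Let $M$ be the symmetric weighted adjacency matrix. Since $\del_j^2=0$, the only closed walks contributing to \eqref{eq:logdet} go back and forth along one edge or once around the cycle. The elementary operator of $M$ is therefore
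\[
\exp\Big(c_U\del^U-\sum_{i<j}M_{ij}^2\del_i\del_j\Big),\qquad M_{ij}^2\leq\lambda^2 .
\]
Divide the given operator by these operators, one for each $U$. There are at most $2^n$ of them, so by \eqref{eq:large} the quotient is a product of operators $\exp(c\del_j)$ and $\exp(-\gamma\del_i\del_j)$ with $c,\gamma$ rational and $\gamma\geq0$. These are elementary by (a).
\end{proof}

\subsection{Contractions and Symbols}\label{ss:contractions}
The \emph{contraction} of a multiaffine polynomial $P(x,y,w)$ along the two variables $x,y$ is $(\del_xP+\del_yP)(0,0,w)$. It is the derivative of $P(s,s,w)$ at $s=0$, so contraction preserves the property of being stable or zero.

Let $T$ be a linear operator on the multiaffine polynomials in $x_1,\dotsc,x_r$. Its \emph{symbol} is $\sigma_T(x,u)=T\prod_j(x_j+u_j)$. Contracting $(x+u)P(v)$ along $u,v$ gives $P(x)$. Hence by linearity
\begin{equation}\label{eq:symbol}
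(TP)(x,w)\ \text{ is obtained from }\ \sigma_T(x,u)P(v,w)\ \text{ by contracting each pair }u_j,v_j .
\end{equation}

Let $\cC$ be the smallest class of real multiaffine polynomials that contains the Hermitian determinants and is closed under renaming variables, real multiples, products in disjoint variables, contractions and limits. Its members are stable or zero. By \eqref{eq:symbol} the operators with symbol in $\cC$ preserve $\cC$, and they form a closed semigroup.

\begin{prop}\label{p:classC}
A strictly stable real polynomial $p$ of type $d$ is the diagonal of a member of $\cC$ in each of these cases:
\begin{itemize}
\item[(a)] $d=(1,1,1,1)$;
\item[(b)] $d=(1,\dotsc,1)$ and $p$ is symmetric;
\item[(c)] $d=(d_1,d_2,1)$, or $k\leq2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $V$ be the real span of $1,x,y,xy$. The form $\Delta$ on $V$ has signature $(2,2)$. We first exhibit two families of operators on $V$ with symbol in $\cC$.

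Let $G\subset O(\Delta)$ be generated by $SL_2(\R)\x SL_2(\R)$, acting on the two variables separately, and the exchange of $x$ and $y$. It has index two in $O(\Delta)$, and the other coset contains $R\colon g(x,y)\mapsto g(-x,-y)$. The symbol of an element of $G$ is a product of two bivariate polynomials with $\Delta=1$. Each of these is a limit of multiples of polynomials $(x+\alpha)(u+\beta)-\gamma$ with $\gamma>0$. So the symbol lies in $\cC$.

For $s\geq1\geq s'\geq0$ let $\Phi_{s,s'}$ fix $1$ and $xy$, multiply $x+y$ by $s$, and multiply $x-y$ by $s'$. It commutes with $R$. Put $A=(s+s')/2$ and $B=(s-s')/2$. Since $A-B\leq1\leq A+B$, there is $\theta$ with $|A-Be^{i\theta}|=1$. By Cauchy-Binet the symbol of $\Phi_{s,s'}$ is
\[
xy+uv+A(xv+yu)+B(xu+yv)=\det(W\Xi W^*),\qquad
W=\begin{pmatrix}1&0&\sqrt A&\sqrt B\,e^{i\theta}\\0&1&\sqrt B&\sqrt A\end{pmatrix},
\]
where $\Xi=\diag(x,y,u,v)$. This is the limit as $\eta\to0$ of $\det(\eta I_2+W\Xi W^*)=\eta^{-2}\det(\eta I_4+\Xi W^*W)$. Approximating $W^*W$ by invertible Hermitian matrices $N$, we get multiples of the Hermitian determinants $\det(\Xi+\eta N^{-1})$. So this symbol lies in $\cC$ too.

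We prove (a). The polynomial $p(x,y,u,v)$ is the symbol of an operator $T$ on $V$. Since $\cC$ is closed and $p$ is strictly stable, we may perturb $p$ and assume that $T$ is invertible and $\Delta(p(x,0,u,0))>0$. By \eqref{eq:symbol} and proposition \ref{p:basics}(d), $\Delta(g)\geq0$ implies $\Delta(Tg)\geq0$.

The S-lemma \cite{PT} says that if a real quadratic form $q'$ is nonnegative wherever an indefinite form $q$ is, then $q'-\nu q$ is positive semidefinite for some $\nu\geq0$. We apply it to $\Delta\circ T$ and $\Delta$. Here $\nu>0$, because $\Delta\circ T$ is indefinite. After rescaling $T$,
\[
\Delta\circ T=\Delta+\ell_1^2+\dotsb+\ell_4^2
\]
with linear forms $\ell_j$. Each partial sum lies between two forms of signature $(2,2)$, so it has that signature and equals $\Delta\circ T_j$ with $T_j$ invertible. Take $T_0=1$ and $T_4=T$. Then $T$ is the product of the four operators $\Phi=T_jT_{j-1}^{-1}$, and each satisfies $\Delta\circ\Phi=\Delta+\ell^2$ for some linear form $\ell$.

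We claim that such a $\Phi$ is a limit of operators in the double cosets $O(\Delta)\Phi_{s,s'}O(\Delta)$. Let $w\in V$ be dual to $\ell$ under the bilinear form of $\Delta$. The map $\Phi\mapsto\Delta\circ\Phi$ is a submersion on $GL(V)$, so we may perturb $\ell$ and assume $\Delta(w)\neq0$. By Witt's theorem, after composing with an isometry, $w$ is a multiple of $x+y$ or of $x-y$. Adding $\ell^2$ to $\Delta$ changes nothing on $w^\perp$ and multiplies the value at $w$ by $1+\Delta(w)$. This factor is positive, since the signature is unchanged. Hence $\Delta\circ\Phi$ equals $\Delta\circ\Phi_{s,1}$ if $\Delta(w)>0$, and $\Delta\circ\Phi_{1,s'}$ if $\Delta(w)<0$. This proves the claim.

So $T$ is a limit of words in $O(\Delta)$ and the $\Phi_{s,s'}$. Moving all factors $R$ to the left, we see that $T$ or $RT$ has its symbol in $\cC$. The symbol of $RT$ is $p(-x,-y,u,v)$. It is not stable, because $\Delta(p(-x,0,u,0))<0$. Therefore $p\in\cC$.

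For (b) write $p(z,\dotsc,z)=\prod(z+r_j)$ with real $r_j$. Then $p$ is the average of $\prod(x_j+r_j)\in\cC$ over all permutations. The operator $\Phi_{1,0}$ in the variables $x_i,x_j$ is the orthogonal projection onto the polynomials symmetric in $x_i,x_j$. The powers of the product of these projections converge to the average over all permutations. Hence $p\in\cC$.

For (c) we show that $p$ is the diagonal of a Hermitian determinant. This is clear for $k=1$. For $k=2$, the Helton-Vinnikov theorem in the form \cite[Corollary 1]{Kn1} gives $p=c\det(A_0+xA_1+yA_2)$ with Hermitian $n\x n$ matrices and $A_1+A_2=I$. The leading form of $p$ is $x^{d_1}y^{d_2}$, so $c=1$ and $A_1$ is a projection of rank $d_1$.

Now let $p=p_0(x,y)+zp_1(x,y)$. The diagonals of Hermitian determinants form a closed set, since the roots of $p(z,z,z)$ bound the matrix. So we may assume that $p_0,p_1$ are coprime, which makes $p$ irreducible. Put $\hat x=(x-i)/(x+i)$, and define $\hat y,\hat z$ in the same way. By stability $\Imag(p_0/p_1)\geq0$ when $x,y$ lie in the upper half plane. Hence
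\[
f=\frac{p_0-ip_1}{p_0+ip_1}
\]
is a rational inner function of $(\hat x,\hat y)$ on the bidisk, of bidegree at most $(d_1,d_2)$. Kummert's theorem \cite[Theorems 1.1 and 1.4]{Kn2} states that such a function can be written
\[
f=U_{11}+U_{12}Z(I-U_{22}Z)^{-1}U_{21},\qquad Z=\diag(\hat xI_{r_1},\hat yI_{r_2}),
\]
with $U=(U_{ij})$ unitary and $r_j\leq d_j$. Put $\Xi=\diag(z,xI_{r_1},yI_{r_2})$. Taking a Schur complement gives
\[
\det\big((I-U)\Xi+i(I+U)\big)=\det(\Xi+iI)\det(I-U_{22}Z)(1-\hat zf),\qquad 1-\hat zf=\frac{2i\,p}{(z+i)(p_0+ip_1)} .
\]
The determinant on the left is a polynomial of degrees at most $(d_1,d_2,1)$. It is nonzero at $\Xi=iI$ and vanishes on $p=0$, so it is a nonzero constant multiple of $p$. Comparing top coefficients gives $r_j=d_j$ and $\det(I-U)\neq0$. Thus $p=\det(\Xi+M)$ with $M=i(I-U)^{-1}(I+U)$, which is Hermitian.
\end{proof}

\section{Pushforwards and Obstructions}\label{s:push}
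If $E$ has natural cohomology, then by the projection formula so does the pushforward of any twist of $E$ to a product of some of the factors. We use this to show that stability is necessary in a suitable sense, and then to prove that it is not sufficient.

\begin{thm}\label{thm:vamos}
For each $n\geq12$ there is a stable rational polynomial of type $(1,\dotsc,1)$ that does not occur on $(\P^1)^n$.
\end{thm}

We begin with pushforwards to a single factor.

\begin{lemma}\label{l:line}
Let $G$ be a complex on $\P^1$ with Hilbert polynomial $\ell\neq0$. Suppose $\ell(t^*)=0$ with $t^*\in\Z\cup\infty$, and suppose $G$ is natural at $t^*$. Let $u<u'$ be integers different from $t^*$ at which $G$ is natural.
\begin{itemize}
\item[(a)] If $\ell(u)\ell(u')<0$, then the index at $u$ is one more than the index at $u'$.
\item[(b)] If $\ell(u)\ell(u')>0$, then the indices agree. Moreover there are $r,r'\geq1$ and a map $\cO(u)^r\to\cO(u')^{r'}$ inducing an isomorphism $H^*(G(u))^r\to H^*(G(u'))^{r'}$.
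\end{itemize}
\end{lemma}
\begin{proof}
The complex $G$ is a direct sum of shifts of line bundles and torsion sheaves, and $H^*(G(t^*))=0$.

If $t^*=\infty$, all summands are torsion sheaves supported away from $o$. Naturality at $u$ puts them in one degree. A power of the linear form vanishing at $o$ gives the map in (b).

If $t^*$ is finite, all summands are shifts of $\cO(-t^*-1)$, again in one degree. The claims about indices follow. For the map in (b) we may assume $u'=u+1$, since such maps can be composed after taking direct sums. Put $j=u-t^*-1$, so that $j\geq0$ or $j\leq-3$. Twisting $0\to\cO(-1)^l\to\cO^{l+1}\to\cO(l)\to0$ or its dual gives, in the two cases,
\begin{gather*}
0\to\cO(-1)\to\cO(j)^{j+2}\to\cO(j+1)^{j+1}\to0,\\
0\to\cO(j)^{-j-2}\to\cO(j+1)^{-j-1}\to\cO(-1)\to0 .
\end{gather*}
Since $\cO(-1)$ has no cohomology, these supply the required map.
\end{proof}

\begin{prop}\label{p:necessary}
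Let $p$ have type $(1,\dotsc,1)$. If $m^np(x/m)$ occurs for every integer $m\geq1$, then $p$ is stable.
\end{prop}
\begin{proof}
Suppose not. By proposition \ref{p:basics}(d) we can give rational values to all but two variables and obtain a nonzero multiple of $(x+\alpha)(y+\beta)+\gamma$ with $\gamma>0$. In the coordinates $\xi=x+\alpha$, $\eta=(y+\beta)/\gamma$ this is a multiple of $\xi\eta+1$.

Consider the rectangle with corners $\xi\in\{1,4\}$, $\eta\in\{-\frac12,1\}$. Choose $m$ to clear the denominators of the chosen values, and of the $(x,y)$ coordinates of the corners and of the zeros on the four lines containing the sides. Apply lemma \ref{l:line} to the pushforwards along these lines of a natural bundle for $m^np(x/m)$. The three corners where $\xi\eta+1>0$ have a common index $j$. The corner $(4,-\frac12)$ has index $j+1$ by comparison with $(4,1)$, and index $j-1$ by comparison with $(1,-\frac12)$. This is a contradiction.
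\end{proof}

\begin{lemma}\label{l:sheaf}
A nonzero complex $G$ on $X$ with natural cohomology is a shift of a sheaf. If $x^d$ appears in its Hilbert polynomial, then this sheaf is a vector bundle.
\end{lemma}
\begin{proof}
Let $a=(l,\dotsc,l)$ with $l\gg0$. Then $H^i(G(a))=H^0(\mathcal H^i(G)(a))$, so only one cohomology sheaf is nonzero. Shift so that $G$ is a sheaf. By Serre duality $H^{n-i}(G(-a))$ is dual to $H^0(\mathcal Ext^i(G,\omega_X)(a))$, so only one of the sheaves $\mathcal Ext^i(G,\omega_X)$ is nonzero. If $G$ has positive rank it is the one with $i=0$, and so $G$ is locally free.
\end{proof}

Pushforwards of small support satisfy a further constraint.

\begin{lemma}\label{l:algebraic}
Let $h$ be an irreducible real multiaffine form of degree $r\geq1$. Suppose a nonzero multiple of $h$ is the Hilbert polynomial of a complex $G$ on $(\P^1)^N$ with natural cohomology. Then there are a field of transcendence degree $r$ over $\C$ and elements $t_1,\dotsc,t_N$ of it such that $(t_j)_{j\in B}$ is a transcendence basis exactly when $x^B$ appears in $h$.
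\end{lemma}
\begin{proof}
By lemma \ref{l:sheaf} we may assume that $G$ is a sheaf, and we rescale $h$ to be its Hilbert polynomial. The support of $G$ has dimension $r$. Let $Y$ be a component of dimension $r$, and let $Z$ be the union of the other components. Put $G'=G/I_Y^sG$ and $G''=G/I_Z^sG$ with $s\gg0$. The kernel and cokernel of $G\to G'\oplus G''$ are supported on $Y\cap Z$, which has dimension less than $r$.

For fixed $a\in\Z^N$, a sheaf $K$ of dimension less than $r$ has $h^i(K(la))=O(l^{r-1})$ for all $i$ \cite[Example 1.2.33]{La}. Since $G$ is natural, we get
\[
l^r|h(a)|=\sum_ih^i(G(la))\geq\sum_ih^i(G'(la))-O(l^{r-1})\geq|\chi(G'(la))|-O(l^{r-1}).
\]
Let $h'$ be the part of degree $r$ of the Hilbert polynomial of $G'$. We have shown $|h'|\leq|h|$ on $\Z^N$. By homogeneity and continuity the same holds on $\R^N$.

Say $x_1$ appears in $h$. Then $h'$ vanishes on the real graph obtained by solving $h=0$ for $x_1$, which means $h'\,\del_1h=h\,\del_1h'$. Since $h$ is irreducible it divides $h'$, so $h'$ is a constant multiple of $h$.

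By asymptotic Riemann-Roch, $h'$ is a positive multiple of $\sum_{|B|=r}e_Bx^B$. Here $e_B$ is the degree of the projection $Y\to(\P^1)^B$, taken to be zero if the projection is not dominant. In particular $h'\neq0$. So $x^B$ appears in $h$ exactly when this projection is dominant. Take for the $t_j\in\C(Y)$ general affine coordinates on the factors.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:vamos}]
Divide $\{1,\dotsc,8\}$ into four pairs, and choose five of the six unions of two pairs. The \emph{bases} of the V\'amos matroid are the other $65$ subsets of size four. We use two theorems about it. Wagner and Wei \cite{WW} proved that $h=\sum_Bx^B$, summed over the bases, is stable. Ingleton and Main \cite{IM} proved that the matroid is not algebraic: no eight elements of a field extension have these sets as their maximal algebraically independent subfamilies.

The form $h$ is irreducible. Otherwise it has a homogeneous factor $f$ of degree $s\in\{1,2\}$ whose variables do not appear in $h/f$. Every basis then contains exactly $s$ of the variables of $f$. Any three elements lie in a basis, so $f$ has only $s$ variables. These lie in every basis, which is false.

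Now put
\[
q(x,t)=\sum_Bx^B\prod_{j\notin B}(1-tx_j)=\prod_{j=1}^8(1-tx_j)\cdot h\Big(\frac1{x_1^{-1}-t},\dotsc,\frac1{x_8^{-1}-t}\Big).
\]
If $x_j$ and $t$ lie in the upper half plane, then so does $1/(x_j^{-1}-t)$, and $1-tx_j\neq0$. So $q/65$ is stable, of type $(1,\dotsc,1,4)$. Polarize it to get a stable polynomial in $12$ variables, and multiply by $\prod_{j=13}^n(x_j+1)$. The result $p$ is stable of type $(1,\dotsc,1)$, and $p(x_1,\dotsc,x_8,0,\dotsc,0)=h/65$.

If $p$ occurred, the pushforward of the bundle to the first eight factors would satisfy the hypothesis of lemma \ref{l:algebraic}. This contradicts \cite{IM}.
\end{proof}

\section{Good Polynomials}\label{s:good}
Let $P$ be a rational multiaffine polynomial in $n$ variables that is stable or zero. We call $P$ \emph{good} if for every integer $m\geq1$ and every finite $\Theta\subset(\Z\cup\infty)^n$ there is a complex $F$ on $(\P^1)^n$ such that
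\begin{itemize}
\item $\chi(F(a))=c\,P(a/m)$ for some constant $c\neq0$, and
\item $F$ is natural at every point of $\Theta$.
\end{itemize}
Rational multiples of good polynomials are good. By the K\"unneth formula, so are products in disjoint variables. The first examples come from elliptic curves.

\begin{prop}\label{p:abelian}
Every arithmetic determinant occurs and is good. The polynomial $x+y+z$ is good.
\end{prop}
\begin{proof}
Let $P=\det(\diag(x)+D^{-1}M)$. Multiplying $D$ and $M$ by the same positive integer, we may assume that $M$ has entries in $\Lambda=\Z[\sqrt{-q}]$ and that the $D_{jj}$ are integers greater than $1$. Put $C=\C/\Lambda$.

We recall the following from \cite[Chapters 2 and 3]{BL}. A Hermitian matrix $N$ over $\Lambda$ defines a class of line bundles on $C^n$, with Hermitian form $N/\sqrt q$. Diagonal matrices correspond to exterior products of line bundles of the given degrees. A line bundle of class $N$ has Euler characteristic $\det N$. If $\det N\neq0$, its cohomology lies in the single degree equal to the number of negative eigenvalues of $N$. If $\det N=0$, a general line bundle of class $N$ has no cohomology.

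Choose maps $\pi_j\colon C\to\P^1$ of degree $D_{jj}$, unramified over $o$, and let $\pi\colon C^n\to(\P^1)^n$ be their product. Let $L$ have class $M$ and put $E=\pi_*L$. This is a vector bundle, since $\pi$ is finite and flat, and
\[
\chi(E(a))=\det(D\diag(a)+M)=\det(D)\,P(a).
\]

Let $t\in(\Z\cup\infty)^n$, and let $J$ be the set of $j$ with $t_j$ finite. Then $H^*(E(t))$ is the cohomology of a line bundle on a disjoint union of translates of $C^J$. On every translate its class is the same matrix, the principal submatrix of $D\diag(t)+M$ indexed by $J$. If this matrix is nonsingular, $E$ is natural at $t$. If it is singular, then $H^*(E(t))=0$ for general $L$, because $\operatorname{Pic}^0(C^n)\to\operatorname{Pic}^0(C^J)$ is surjective.

There are countably many $t$, so for very general $L$ the bundle $E$ is natural at all of them. Thus $P$ occurs. Replacing $M$ by $mM$ shows that $P$ is good.

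For $x+y+z$ take three maps $C\to\P^1$ of degree $2$ whose fibers over $o$ are disjoint. Push a very general line bundle of degree $0$ forward along the resulting map $C\to(\P^1)^3$. The Hilbert polynomial is $2(x+y+z)$, which is homogeneous and so serves for every $m$. At an integral point we get the cohomology of a line bundle on $C$, nontrivial if its degree is $0$. With one coordinate $\infty$ we get that of a sheaf of finite length, and with more than one we get zero.
\end{proof}

\begin{example}
Take $\Lambda=\Z[i]$, $D=2I$, $M_{jj}=0$, $M_{12}=M_{13}=2$ and $M_{23}=2i$. We obtain a bundle of rank $8$ on $(\P^1)^3$ with natural cohomology and Hilbert polynomial $8(xyz-x-y-z)$.
\end{example}

\subsection{Removing Two Factors}
The next proposition is step (2) of the strategy.

\begin{prop}\label{p:contraction}
A contraction of a good polynomial is good.
\end{prop}
\begin{proof}
Let $P(x,y,w)$ be good, and let $P'(w)$ be its contraction along $x,y$. We know that $P'$ is stable or zero. Fix $m$ and a finite set $\Theta$ for the variables $w$. For all $s$ and $\eps$ we have
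\begin{equation}\label{eq:difference}
P(s+\eps,-s+\eps,w)-P(s-\eps,-s-\eps,w)=2\eps P'(w).
\end{equation}
We realize the left side by a cone.

For $t\in\Theta$ put $g_t(x,y)=P(x,y,t/m)$. The polynomial $g_t(s,-s)$ in $s$ vanishes identically only if $g_t$ is a multiple of $x+y$. So we can choose $s\in\Q$ such that each $t\in\Theta$ is of one of three kinds:
\[
\text{(i) } g_t(s,-s)\neq0,\qquad\text{(ii) } g_t=b(x+y)\text{ with }b\neq0,\qquad\text{(iii) } g_t=0 .
\]
Choose a rational $\eps>0$ so small that no $g_t$ of kind (i) has a zero in the square $|x-s|,|y+s|\leq\eps$.

Consider the grid $\{s-\eps,\,s+\eps,\,s+2\eps\}\x\{-s-\eps,\,-s+\eps\}$ and the five horizontal and vertical lines through its points. On each of these lines $g_t$ either vanishes identically or has exactly one zero, possibly at $\infty$. Let $\Gamma_t$ consist of the grid and these single zeros. Choose a multiple $m'=lm$ that clears the denominators of all the $\Gamma_t$. Since $P$ is good, there is a complex $F$ with $\chi(F(a))=cP(a/m')$ that is natural at $(m'v,lt)$ for all $t\in\Theta$ and $v\in\Gamma_t$. Then lemma \ref{l:line} applies to the pushforward of $F$ along each grid line on which $g_t$ is not identically zero.

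Put $A=m'(s-\eps,-s-\eps)$ and $B=m'(s+\eps,-s+\eps)$. For a map $\phi\colon\cO(A)^N\to\cO(B)^N$ on $\P^1\x\P^1$, let $F_\phi$ be the pushforward of $F\ox\cone(\phi)$ to the factors belonging to $w$. By \eqref{eq:difference} we have $\chi(F_\phi(a))=2\eps cN\,P'(a/m')$. For each $t\in\Theta$ there is an exact sequence
\begin{equation}\label{eq:les}
\dotsb\to H^i(F(A,lt))^N\xrightarrow{\ \phi\ }H^i(F(B,lt))^N\to H^i(F_\phi(lt))\to H^{i+1}(F(A,lt))^N\to\dotsb
\end{equation}
We claim that for suitable $N$ and $\phi$ the complex $F_\phi$ is natural at every $lt$.

For $t$ of kind (iii), $F$ has no cohomology at $(A,lt)$ or at $(B,lt)$, so any $\phi$ works.

For $t$ of kind (ii), follow the path
\[
(s-\eps,-s-\eps),\quad(s+2\eps,-s-\eps),\quad(s+2\eps,-s+\eps),\quad(s+\eps,-s+\eps).
\]
Along it $x+y$ takes the values $-2\eps,\eps,3\eps,2\eps$. By lemma \ref{l:line} the index at $(A,lt)$ is one more than the index at $(B,lt)$. So \eqref{eq:les} shows that $F_\phi$ is natural at $lt$ for any $\phi$.

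For $t$ of kind (i), apply lemma \ref{l:line}(b) to the bottom edge of the square and then to the right edge. The indices at $(A,lt)$ and $(B,lt)$ agree. Composing direct sums of the two maps given by the lemma, we get a map $\cO(A)^r\to\cO(B)^{r'}$ that induces an isomorphism
\[
H^*(F(A,lt))^r\to H^*(F(B,lt))^{r'}.
\]
If $r\geq r'$, restrict it to $r'$ summands of the source. If $r<r'$, project onto $r$ summands of the target. This gives a square matrix, of size $N_t=\min(r,r')$, that induces an injection or a surjection.

Let $N$ be a common multiple of the $N_t$. For each $t$ of kind (i), the maps $\phi$ having maximal rank in \eqref{eq:les} form a nonempty Zariski open subset of $\operatorname{Hom}(\cO(A)^N,\cO(B)^N)$. Any $\phi$ in the intersection of these finitely many sets proves the claim.

It remains to pass from $m'$ to $m$. Push $F_\phi$ forward by a map of degree $l$ on each factor for which $o$ is the only preimage of $o$. Under such a map $\cO(j)$ pulls back to $\cO(lj)$, and $\cO_o$ pulls back to an iterated extension of copies of $\cO_o$. So the pushforward is natural on $\Theta$, and its Hilbert polynomial is a nonzero multiple of $P'(a/m)$.
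\end{proof}

\begin{cor}\label{c:good}\
\begin{itemize}
\item[(a)] Every member of $\cC$ is a limit of good polynomials.
\item[(b)] Let $\kappa=\exp(\sum c_e\del^e/e!)$ be a rational operator of large discriminant. If $p$ is the diagonal of a good polynomial, then so is $\kappa p$.
\end{itemize}
\end{cor}
\begin{proof}
Hermitian matrices can be approximated by Hermitian matrices over $\Q(i)$, and the operations defining $\cC$ are continuous. So (a) follows from propositions \ref{p:abelian} and \ref{p:contraction}.

For (b) we first show that elementary operators preserve goodness. The symbol of such an operator is $q(x+u)$, where $q$ is an arithmetic determinant. It is obtained from $q(v)\prod_j(x_j+u_j+v_j')$ by contracting each pair $v_j,v_j'$, so it is good. Now apply \eqref{eq:symbol} and proposition \ref{p:contraction}.

Write $p=P\circ\delta$ with $P$ good. In $\kappa$ replace the derivative in $x_i$ by the sum of the derivatives in the variables of the block $I_i$, and call the result $\tilde\kappa$. By the chain rule $(\tilde\kappa P)\circ\delta=\kappa p$. The substitution turns $\del^e/e!$ into the sum of the $\del^U$ with $|U\cap I_i|=e_i$ for all $i$. Hence $\tilde\kappa$ has large discriminant. By lemma \ref{l:arith}(c) it is a product of elementary operators, so $\tilde\kappa P$ is good.
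\end{proof}

\subsection{From Finitely Many Twists to All}
We come to step (3). This is the only place where nonresonance is used.

\begin{prop}\label{p:all}
If $p$ is nonresonant of type $d$ and is the diagonal of a good polynomial $P$, then $p$ occurs.
\end{prop}
\begin{proof}
We find a finite set $\Theta$ with the following property: a complex $F$ with Hilbert polynomial $cP$, $c\neq0$, that is natural on $\Theta$ is natural at $\delta(a)$ for all $a\in\Z^k$. Such an $F$ exists since $P$ is good. Then $\rho_*F$ has natural cohomology and Hilbert polynomial $cp$, and by lemma \ref{l:sheaf} it is a shift of a vector bundle.

Regard $\Z\cup\infty$ as the one point compactification of $\Z$. By compactness it is enough to find, for each $\tau\in(\Z\cup\infty)^k$, a finite set that works for all integral $a$ in some neighborhood of $\tau$. Put $S=\{i:\tau_i=\infty\}$ and $J=\bigcup_{i\in S}I_i$. From now on the coordinates outside $J$ are fixed at their values in $\delta(\tau)$ and omitted from the notation. This turns $P$ into a polynomial $h$ in the variables of $J$, which is stable or zero.

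Let $\sigma\in\{\pm1\}^J$ be constant on blocks, and write $\sigma(N+y)$ for the point with coordinates $\sigma_j(N+y_j)$. We claim that for $N\gg0$ the nonzero coefficients of $h(\sigma(N+y))$ have one sign. If $|S|\leq1$ this is lemma \ref{l:signs}, applied to $h(y)$ or $h(-y)$. If $|S|\geq2$, the coefficient $b$ of $y^J$ in $h$ is nonzero by nonresonance. The coefficient of $y^U$ in $h(\sigma(N+y))$ is then a polynomial in $N$ with leading term $b\,\sigma^JN^{|J|-|U|}$, and the claim follows.

Fix an $N$ that works for every $\sigma$. For each $\sigma$, put into $\Theta$ the point $\sigma(N+1)$ and all $t$ with $t_j\in\{\sigma_jN,\infty\}$ for $j\in J$.

For an integer $y\geq0$, the bundle $\cO(N+y)$ on $\P^1$ is an iterated extension of $\cO(N)$ and $y$ copies of $\cO_o$. Likewise $\cO(-N-y)$ is an iterated extension of $\cO(-N)$ and $y$ copies of $\cO_o[-1]$. So for $y\in\Z_{\geq0}^J$ the complex $R\Gamma(F(\sigma(N+y)))$ is an iterated extension of complexes $K_U$, $U\subset J$, that do not depend on $y$, with $K_U$ appearing $y^U$ times. Each $K_U$ is a shift of $R\Gamma(F(t))$ for some $t\in\Theta$, so its cohomology lies in at most one degree.

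The number $\chi(K_U)$ is the coefficient of $y^U$ in $c\,h(\sigma(N+y))$. By the claim, the degrees of the nonzero $K_U$ all have the same parity. Hence all connecting maps vanish and
\[
H^*(F(\sigma(N+y)))\cong\bigoplus_UH^*(K_U)^{\oplus y^U}.
\]
Since $F$ is natural at $\sigma(N+1)$, the nonzero $K_U$ all lie in the same degree. So $F$ is natural at $\sigma(N+y)$ for all $y\geq0$. In particular it is natural at $\delta(a)$ whenever $a_i=\tau_i$ for $i\notin S$ and $|a_i|\geq N$ for $i\in S$. These are the integral points of a neighborhood of $\tau$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p\in\Q[x_1,\dotsc,x_k]$ have type $d$.
\begin{itemize}
\item[(a)] If $n\leq3$ and $p$ is stable, then $p$ occurs.
\item[(b)] Let $p$ be strictly stable and nonresonant. Then $p$ occurs if $X=(\P^1)^4$, if $X=\P^{d_1}\x\P^{d_2}\x\P^1$, if $k\leq2$, or if $X=(\P^1)^n$ and $p$ is symmetric.
\item[(c)] For arbitrary $X$, if $p$ is nonresonant and has large discriminant, then $p$ occurs.
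\item[(d)] On $(\P^1)^n$, given any rational $\alpha_i$ and rational $\gamma_{ij}\geq0$, there is a polynomial that occurs and whose coefficients of $\del_i$ and $\del_i\del_j$ in the exponent of \eqref{eq:cumulants} are $\alpha_i$ and $-\gamma_{ij}$.
\end{itemize}
\end{thm}
\begin{proof}
In (a) the polarization of $p$ is rational and stable, so it is an arithmetic determinant by lemma \ref{l:arith}(a). Push the bundle of proposition \ref{p:abelian} forward along $\rho$.

For (d) take $M$ from lemma \ref{l:arith}(b). By \eqref{eq:logdet} the polynomial $\det(\diag(x)+M)$ has the required coefficients, and it occurs by proposition \ref{p:abelian}.

For (c) note that $x^d$ is the diagonal of an arithmetic determinant, with $M=0$. Apply corollary \ref{c:good}(b) and proposition \ref{p:all}.

For (b) put $\kappa_0=\exp(-\eps\sum_{|e|=2}\del^e/e!)$, with $\eps>0$ so small that $p_0=\kappa_0^{-1}p$ is strictly stable. If $p$ is symmetric, so is $p_0$. By proposition \ref{p:classC} and corollary \ref{c:good}(a), $p_0$ is a limit of diagonals $p_1$ of good polynomials. After rescaling we may assume each $p_1$ has type $d$.

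By \eqref{eq:cumulants} there is a unique operator $\kappa=\exp(\sum c_e\del^e/e!)$ with $\kappa p_1=p$. It is rational, and it tends to $\kappa_0$ as $p_1$ tends to $p_0$. Fix a rational $\lambda>0$ with $2^n\lambda^2<\eps$. Then $\kappa$ satisfies \eqref{eq:large} once $p_1$ is close enough to $p_0$. By corollary \ref{c:good}(b), $p$ is the diagonal of a good polynomial. It occurs by proposition \ref{p:all}.
\end{proof}

Together with proposition \ref{p:necessary}, part (a) shows that on $(\P^1)^3$ all dilates of a rational polynomial occur if and only if it is stable. By theorem \ref{thm:vamos} the least $n$ for which this equivalence fails on $(\P^1)^n$ lies between $4$ and $12$.

The polynomial in theorem \ref{thm:vamos} is resonant. It is also not strictly stable, since it specializes to a multiple of $x_ix_j$. So it remains possible that every strictly stable rational polynomial occurs on every product. Our method stops short of this in two places. We have proposition \ref{p:classC} only in the listed cases. And in the resonant case the proof of proposition \ref{p:all} no longer reduces the problem to finitely many twists, while the size of the matrix $\phi$ in proposition \ref{p:contraction} depends on the set of twists.

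\end{document}
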